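\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ve{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\K{{\cal K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{\bf Leptogenesis with overlapping heavy neutrino flavours:
exact solution and limits of the Boltzmann stages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The density matrix equation of leptogenesis with two right-handed (RH)
neutrino species in the plasma is solved for arbitrary mass ratio and decay
parameters $K_1$, $K_2$, in the unflavoured and two-flavour regimes. The
solution depends on one scalar function, which obeys a Riccati equation and
is bracketed by explicit integrals. It shows that the usual reduction to
successive Boltzmann stages, commonly applied for $M_2\gtrsim 3M_1$, misses
a contribution. While $N_2$ inverse decays are active, the asymmetry
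produced by $N_1$, including its phantom term, is transferred to the flavour
direction that $N_1$ cannot wash out. For vanishing initial $N_1$ abundance
the resulting efficiency is not suppressed by strong washout. We find its
exact supremum for $K_1\to\infty$, which reaches $0.16$ in the unflavoured
regime, whereas the standard efficiency falls as $1/(K_1\ln K_1)$. For
thermal initial abundance the supremum falls only as $K_1^{-2/3}$. At fixed
$K_2$ and large $K_1$, the Boltzmann stages are valid if and only if
$M_2/M_1\gg(K_1^2\ln K_1)^{1/3}$ in the first case and
$M_2/M_1\gg(K_1^2\ln K_1)^{1/5}$ in the second. In a seesaw example with
$M_2=12M_1$ and $K_1=48$, the two initial conditions give baryon asymmetries
that differ by more than twice the observed value.
\end{abstract}

\section{Introduction}

In leptogenesis \cite{fy} the RH neutrinos $N_i$ of the seesaw mechanism
\cite{seesaw} also generate the baryon asymmetry. The scenario is most
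predictive in the strong washout regime, where the decay parameter $K_1$ of
the lightest RH neutrino is large. The efficiency is then of order
$1/(K_1\ln K_1)$ and does not depend on the initial $N_1$ abundance
\cite{pedestrians}.

The heavier RH neutrinos add two effects, because each species couples to a
different combination of lepton flavours. First, the part of an earlier
asymmetry that is orthogonal to the $N_1$ flavour survives the $N_1$ washout
\cite{bcst,nir}. Second, flavour asymmetries that add up to zero when they
are produced, the phantom terms, can contribute after a flavour dependent
washout \cite{phantom}. Blanchet, Di Bari, Jones and Marzola \cite{bdjm}
wrote a density matrix equation that contains both effects. For
$M_2\gtrsim3M_1$ they reduced it to a sequence of Boltzmann stages, one for
each species. They left open its solution when two interactions are
effective together, and the exact conditions on the masses under which the
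stages are valid.

The condition $M_2\gtrsim3M_1$ comes from an unflavoured analysis
\cite{hierarchical}. It does not make the stages disjoint: the $N_2$ washout
lasts until $T\sim M_2/8$, and for $K_1\gg1$ the $N_1$ interactions are
already fast at $T>M_1$. The absence of such an overlap is an assumption in
\cite{nir,bdjm,problem}. Numerical solutions of the density matrix equation
\cite{moffat,paul,kitabayashi} include the overlap automatically, but to our
knowledge its contribution has not been isolated or derived. Our objective
is to solve the equation with the overlap included.

The main new effect is the survival of the asymmetry produced at early times
by $N_1$ itself. The idea that an early asymmetry can be hidden from strong
washout is due to Garbrecht and Schwaller \cite{gs}, who considered
partially equilibrated spectators. For vanishing initial abundance this can
change the sign of the asymmetry and enhance it by up to two orders of
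magnitude \cite{gkt}. A related sign change occurs in the tauon flavour
transition \cite{gmp}. These mechanisms need a Standard Model interaction
that equilibrates during leptogenesis. The one found here needs only the
$N_2$ inverse decays, so it also operates far from any such transition.

In Section 2 we recall the kinetic equations and their multiple-stage
approximation. In Section 3 we isolate the new effect in a simplified case,
where it has a closed form even when the Higgs asymmetry is included. In
Section 4 we solve the general case and derive the maximal efficiency and
the conditions on $M_2/M_1$. We then discuss the two RH neutrino model and
an explicit example. Section 5 contains the conclusions. The Appendix
collects the inequalities that we use for Bessel functions.

\section{Kinetic equations with two heavy neutrino flavours}

\subsection{Density matrix equation}

We assume that $N_3$ is too heavy to be present in the plasma, although it
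can contribute to the $CP$ asymmetries. Let $z=M_1/T$ and $r=M_2/M_1>1$. The
abundances and the $B-L$ asymmetry matrix $N$ obey \cite{bdjm}
\be\label{dm}
\frac{dN_{N_i}}{dz}=-S_i\equiv-D_i\,(N_{N_i}-N^{\rm eq}_{N_i})\,,\qquad
\frac{dN}{dz}=\sum_{i=1,2}\Big[S_i\,\ve^{(i)}-\frac{W_i}{2}\{P_i,N\}\Big]\,.
\ee
Here $P_i=\ket i\bra i$ projects on the lepton flavour coupled to $N_i$ and
$\ve^{(i)}$ is the $CP$ asymmetry matrix. With $r_1=1$ and $r_2=r$,
\be\label{rates}
\begin{gathered}
N^{\rm eq}_{N_i}=\tfrac12(r_iz)^2\K_2(r_iz)\,,\qquad
D_i=K_i\,r_i^2z\,\frac{\K_1(r_iz)}{\K_2(r_iz)}\,,\\
W_i=\tfrac12q_iD_iN^{\rm eq}_{N_i}=q_iK_ir_i\,w(r_iz)\,,\qquad
w(x)\equiv\tfrac14x^3\K_1(x)\,.
\end{gathered}
\ee
The factors $q_i$ allow us to treat three situations together.
\begin{itemize}
\item[(a)] In the unflavoured regime $q_i=1$.
\item[(b)] In the two-flavour regime the tauon asymmetry obeys an ordinary
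Boltzmann equation and Eq.~(\ref{dm}) describes the $e$--$\mu$ block. Then
$\ket i$ is the normalised projection of the $N_i$ flavour on the
$e$--$\mu$ plane and $q_i=1-p_{i\tau}$ is the corresponding branching ratio.
\item[(c)] If $N_1$ and $N_2$ do not couple to the tauon, Eq.~(\ref{dm})
holds for the $e$--$\mu$ block with $q_i=1$, whatever the rate of the tauon
interactions.
\end{itemize}
Muon interactions are neglected throughout.

The one-loop matrix given in \cite{bdjm} has the form
\be\label{epsform}
\ve^{(i)}=\sum_{j\neq i}\big(\gamma_{ij}\ket i\bra j+{\rm h.c.}\big)\,,
\ee
where $j$ labels the RH neutrino in the loop. It therefore vanishes between
states orthogonal to $\ket i$, as also stressed in \cite{kitabayashi}. The
asymmetry orthogonal to both $\ket1$ and $\ket2$ is then constant, and we
can restrict Eq.~(\ref{dm}) to the plane that they span.

We choose phases such that $c\equiv\langle1|2\rangle$ is positive, assume
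$0<c<1$ and set $s^2=1-c^2$. The unit vectors orthogonal to $\ket1$ and
$\ket2$ in the plane are defined by
\be
\ket2=c\ket1+s\ket{1^\bot}\,,\qquad \ket{2^\bot}=c\ket{1^\bot}-s\ket1\,.
\ee
For each species only two real $CP$ parameters will matter. One is
$\ve_i=\bra i\ve^{(i)}\ket i$, the total asymmetry in the plane. The other
is the phantom term $\pi_i$, defined by
\be\label{hat}
\hat\ve_1\equiv\bra{2^\bot}\ve^{(1)}\ket{2^\bot}=s^2\ve_1+\pi_1\,,\qquad
\hat\ve_2\equiv\bra{1^\bot}\ve^{(2)}\ket{1^\bot}=s^2\ve_2+\pi_2\,.
\ee
Explicitly, $\pi_1=-2sc\,{\rm Re}\bra1\ve^{(1)}\ket{1^\bot}$ and
$\pi_2=2sc\,{\rm Re}\bra2\ve^{(2)}\ket{2^\bot}$. In the notation of
\cite{bdjm}, $c^2=p_{12}$ and $\pi_2=\Delta p_{21}/2$.

The final asymmetry in the plane is $N_\parallel+N_\bot$, where
\be
N_\parallel=\bra1N(\infty)\ket1\,,\qquad
N_\bot=\bra{1^\bot}N(\infty)\ket{1^\bot}\,,
\ee
and it contributes $0.01\,(N_\parallel+N_\bot)$ to the baryon-to-photon
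ratio $\eta_B$. We denote the pre-existing asymmetry by $N^{\rm p}=N(0)$ and
the initial $N_1$ abundance by $N^{\rm in}$. We also define
\be
F(z)=\int_0^zW_1\,,\qquad G_i(z)=\int_z^\infty W_i\,,\qquad b=\frac2{q_1}\,,
\ee
so that $G_i(0)=3\pi q_iK_i/8$. The abundance equation is linear, hence
\be\label{S1}
S_1=S_1^{\rm th}+(N^{\rm in}-1)\,D_1\,e^{-\int_0^zD_1}\,.
\ee
Here $S_1^{\rm th}=D_1\Delta$ is the source for thermal initial abundance,
with
\be\label{Delta}
\Delta(z)=\int_0^z dz'\,\tfrac12z'^2\K_1(z')\,e^{-\int_{z'}^zD_1}\,,\qquad
0\le\Delta\le1-N_{N_1}^{\rm eq}\le\frac{z^2}{4}\,.
\ee

\subsection{Multiple-stage Boltzmann equations}

Suppose that the $N_2$ terms in Eq.~(\ref{dm}) switch off before the $N_1$
terms switch on. One then obtains \cite{bdjm}
\be\label{ms}
N_\bot=\bra{\phi_0}N^{\rm p}\ket{\phi_0}+s^2\ve_2\,l_2^0+\pi_2\,l_1^0\,,
\qquad l_n^0=\int_0^\infty dz\,S_2\,e^{-nG_2/2}\,,
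\ee
with $\ket{\phi_0}=c\ket{2^\bot}+s\,e^{-G_2(0)/2}\ket2$. The factor $l_2^0$
is the usual $N_2$ efficiency and $l_1^0$ is the efficiency with halved
washout. For $K_1\gg1$ the parallel component is
$N_\parallel\simeq\ve_1\kappa_1$, where \cite{pedestrians}
\be\label{kappa}
\kappa_1=\int_0^\infty dz\,S_1\,e^{-G_1}\asymp\frac1{K_1\ln K_1}\,.
\ee
The symbol $\asymp$ means that the ratio of the two sides stays between two
positive constants. Since $W_1\le D_1/2$, Eq.~(\ref{S1}) gives
\be\label{nomemory}
0\le\frac{\partial\kappa_1}{\partial N^{\rm in}}
\le e^{-G_1(0)}\int_0^\infty dz\,D_1\,e^{-\frac12\int_0^zD_1}
=2\,e^{-G_1(0)}\,.
\ee
In this approximation $N_1$ does not contribute to $N_\bot$, its phantom
term $\pi_1$ drops out, and $N^{\rm in}$ is forgotten. We will see that all
three statements can fail for hierarchical masses.

\section{A simplified case: sudden freeze-out of the $N_2$ washout}

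Here we compute the asymmetry generated by $N_1$, so we set
$\ve^{(2)}=N^{\rm p}=0$. We define the freeze-out point $\zeta$ of the $N_2$
washout by $G_2(\zeta)=1$ and take $K_2\to\infty$ at fixed $K_1$ and
$\zeta$. Then $x_B\equiv r\zeta$ grows like $\ln K_2$, and the hierarchy $r$
becomes arbitrarily large. Since $w(x)\propto x^{5/2}e^{-x}$ at large $x$,
\be\label{sudden}
\int_{z'}^zW_2\to\infty\quad(0<z'<z<\zeta)\,,\qquad
G_2(z)\to0\quad(z>\zeta)\,.
\ee

In this section we also allow for the Higgs asymmetry in the unflavoured
regime. We replace $\frac12\{P_i,N\}$ by
\be
L_iN=\tfrac12\{P_i,\,N+\beta\,({\rm Tr}N)\,I\}\,,\qquad\beta\ge0\,.
\ee
Eq.~(\ref{dm}) corresponds to $\beta=0$, while the equilibrium conditions of
\cite{nir} above $10^{12}\,$GeV give $\beta=1/3$. We write
$\beta'=\beta/(1+\beta)$.

\subsection{The missing stage}

The operators $L_i$ are self-adjoint for the scalar product
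${\rm Tr}(XY)+\beta\,{\rm Tr}X\,{\rm Tr}Y$. Their eigenvalues are $0$, $1/2$
and $1+\beta$. In the associated norm, $N$ is therefore bounded by
$\|\ve^{(1)}\|\int|S_1|$, independently of $K_2$. The kernel of $L_2$ is
spanned by
\be
R=\ket{2^\bot}\bra{2^\bot}-\beta'P_2\,,\qquad
R+\beta\,({\rm Tr}R)\,I=(1+\beta')\ket{2^\bot}\bra{2^\bot}\,.
\ee
We decompose $N=nR+X$ with $X$ orthogonal to $R$, which gives
$n=\bra{2^\bot}N\ket{2^\bot}$.

The $N_2$ washout damps $X$ at a rate of at least $W_2/2$. Hence, with a
constant $C$ that does not depend on $K_2$,
\be\label{Xbound}
\|X(z)\|\le C\int_0^zdz'\,(W_1+|S_1|)\,e^{-\frac12\int_{z'}^zW_2}\,.
\ee
By Eq.~(\ref{sudden}) and dominated convergence, $X\to0$ for $z\le\zeta$. At
$z=\zeta+\delta$ the limit of the right-hand side is ${\cal O}(\delta)$.

The $N_2$ washout does not act on $n$, which obeys
\be
\frac{dn}{dz}=\hat\ve_1S_1-\sigma W_1\,n-W_1\bra{2^\bot}L_1X\ket{2^\bot}\,,
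\qquad\sigma\equiv(1+\beta')s^2\,.
\ee
The last term vanishes in the limit for $z\le\zeta$. It follows that
$N(\zeta+\delta)$ tends to $\hat\ve_1k(\zeta)R$ up to ${\cal O}(\delta)$,
where
\be\label{kzeta}
k(\zeta)=\int_0^\zeta dz\,S_1(z)\,e^{-\sigma[F(\zeta)-F(z)]}\,.
\ee
At later times the $N_1$ terms do not change the $1^\bot1^\bot$ entry, and
the $N_2$ terms change it by ${\cal O}(G_2(\zeta+\delta))$, which tends to
zero. Letting $\delta\to0$ we obtain
\be\label{missing}
N_\bot\to(c^2-\beta's^2)\,\hat\ve_1\,k(\zeta)\,.
\ee

This is an additional Boltzmann stage, absent from Eq.~(\ref{ms}). Before
$\zeta$ the fast $N_2$ inverse decays confine the lepton asymmetry to the
direction $2^\bot$, as in the quantum Zeno effect discussed for charged
lepton flavours in \cite{zeno}. When they stop, the part of this asymmetry
along $1^\bot$ is out of reach of the $N_1$ washout.

\subsection{Case $K_1\gg1$: unsuppressed efficiency}

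Let us now take $K_1\to\infty$ at fixed $F\equiv F(\zeta)$. Then
$\zeta\simeq(12F/q_1K_1)^{1/3}\to0$, and $D_1/(bW_1)\to1$ uniformly for
$z\le\zeta$. By Eq.~(\ref{Delta}) the thermal part of $S_1$ contributes
${\cal O}(\zeta^2)$ to Eq.~(\ref{kzeta}). The other part can be integrated
in the variable $F(z)$, giving
\be\label{f}
k(\zeta)\to(N^{\rm in}-1)\,f(F)\,,\qquad
f(F)=\frac{b}{b-\sigma}\,\big(e^{-\sigma F}-e^{-bF}\big)\,.
\ee
The maximum is at $F_*=\ln(b/\sigma)/(b-\sigma)$ and equals
\be\label{fmax}
f_{\max}=(\sigma/b)^{\sigma/(b-\sigma)}\,.
\ee
Notice that $K_1$ has disappeared. For $q_1=1$, $\beta=0$, $\pi_1=0$ and
$N^{\rm in}=0$ one has $N_\bot=-c^2s^2f\,\ve_1$. For $s^2\simeq0.42$ and
$F\simeq1$ this gives $N_\bot\simeq-0.16\,\ve_1$. The sign is opposite to
that of $\ve_1\kappa_1$, because the stored asymmetry is the one generated
while the $N_1$ population is being built up. The Higgs asymmetry changes
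the coefficients but not the scaling with $K_1$.

\section{General case with arbitrary masses and decay parameters}

From now on $\beta=0$ and $K_2$ is finite.

\subsection{Exact solution}

The derivation in this subsection holds for any integrable $W_i\ge0$ and
$S_i$. Let $\ket{\phi(z)}$ solve
\be\label{adjoint}
\frac{d\ket\phi}{dz}=\frac12\,(W_1P_1+W_2P_2)\ket\phi\,.
\ee
The washout terms then cancel in the derivative of $\bra\phi N\ket\phi$, so
that
\be\label{pairing}
\bra\phi N\ket\phi\big|_{z=\infty}=\bra{\phi(0)}N^{\rm p}\ket{\phi(0)}
+\sum_i\int_0^\infty dz\,S_i\bra\phi\ve^{(i)}\ket\phi\,.
\ee
To obtain $N_\bot$ we need the solution with
$\ket{\phi(\infty)}=\ket{1^\bot}$. We write it as
\be\label{ansatz}
\ket\phi=e^{-s^2E/2}\big(\ket{1^\bot}-s\,u\ket2\big)\,,\qquad
E(z)=\int_z^\infty W_1u\,.
\ee
Using $c\ket1=\ket2-s\ket{1^\bot}$, the right-hand side of
Eq.~(\ref{adjoint}) becomes
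\be
\tfrac12\,e^{-s^2E/2}\Big\{s^2W_1u\,\ket{1^\bot}
+s\,[W_2(1-u)-W_1u]\,\ket2\Big\}\,.
\ee
The coefficient of $\ket{1^\bot}$ agrees with the derivative of
Eq.~(\ref{ansatz}). The coefficient of $\ket2$ agrees if
\be\label{riccati}
-2\,\frac{du}{dz}=W_2\,(1-u)-W_1\,u\,(1-s^2u)\,,\qquad u(\infty)=0\,.
\ee
The right-hand side is non-negative at $u=0$ and non-positive at $u=1$.
Integrating backwards, the solution therefore exists for all $z$ and stays
in $[0,1]$.

Eq.~(\ref{riccati}) can be read as a linear equation in which $W_1$ is
multiplied by $1-s^2u$, a number between $c^2$ and $1$. This gives
\be\label{bracket}
u_1\le u\le u_{c^2}\le u_0\,,\qquad
u_a(z)\equiv\int_z^\infty dz'\,\frac{W_2(z')}{2}\,
e^{-\frac12\int_z^{z'}(aW_1+W_2)}\,.
\ee
Here $u_0=1-e^{-G_2/2}$ is the solution for $W_1=0$. Subtracting the
equations for $u_0$ and $u$, we also find
\be\label{Ebar}
0\le u_0-u\le\frac{\bar E}{2}\,,\qquad
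0\le E\le\bar E\equiv\int_0^\infty dz\,W_1u_0\,.
\ee
The number $\bar E$ measures the overlap of the two stages.

In the two natural bases the vector (\ref{ansatz}) reads
\be
e^{s^2E/2}\ket\phi=(1-s^2u)\ket{1^\bot}-sc\,u\ket1
=c\ket{2^\bot}+s(1-u)\ket2\,.
\ee
Together with Eq.~(\ref{hat}), these two forms give
\be
\begin{aligned}
e^{s^2E}\bra\phi\ve^{(1)}\ket\phi&=c^2\hat\ve_1u^2+\pi_1u(1-u)\,,\\
e^{s^2E}\bra\phi\ve^{(2)}\ket\phi&=s^2\ve_2(1-u)^2+\pi_2(1-u)\,.
\end{aligned}
\ee
Inserting them into Eq.~(\ref{pairing}) we arrive at the exact result
\be\label{exact}
\boxed{\,N_\bot=\bra{\phi(0)}N^{\rm p}\ket{\phi(0)}
+s^2\ve_2\,l_2+\pi_2\,l_1+c^2\hat\ve_1\,k_2+\pi_1\,(k_1-k_2)\,}
\ee
with the efficiency factors
\be\label{eff}
l_n=\int_0^\infty dz\,S_2\,(1-u)^n\,e^{-s^2E}\,,\qquad
k_n=\int_0^\infty dz\,S_1\,u^n\,e^{-s^2E}\,.
\ee

The first three terms of Eq.~(\ref{exact}) generalise Eq.~(\ref{ms}). By
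Eq.~(\ref{Ebar}),
\be\label{lerror}
|l_n-l_n^0|\le\bar E\int_0^\infty dz\,|S_2|\qquad(n=1,2)\,,
\ee
and $\ket{\phi(0)}\to\ket{\phi_0}$ when $\bar E\to0$. A pre-existing
asymmetry along $2^\bot$ contributes to $N_\bot$ with weight
$c^2e^{-s^2E(0)}$ instead of $c^2$. This quantifies, for two species, the
extra washout conjectured in \cite{problem} for simultaneous stages. The
last two terms of Eq.~(\ref{exact}) are the contribution of $N_1$, and they
contain its phantom term.

For $N_\parallel$ we need the solution $\ket\psi$ of Eq.~(\ref{adjoint})
with $\ket{\psi(\infty)}=\ket1$. Direct substitution shows that it is
\be
c\ket\psi=e^{-(G_1+G_2-s^2E)/2}\ket2
-s\Big[1-\int_z^\infty\frac{W_1}{2}\,e^{-(G_1+G_2)/2+s^2E}\Big]\ket\phi\,.
\ee
The whole asymmetry is thus determined by $u$.

For strong washout a bound on $\ket\psi$ is more useful. Fix any $z_c$. The
backward evolution (\ref{adjoint}) does not increase norms. Treating $W_2$
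as a perturbation, $\ket\psi$ therefore differs from $e^{-G_1/2}\ket1$ by at
most $G_2(z_c)/2$ for $z\ge z_c$. For $z\le z_c$ its squared norm is at most
$2e^{-G_1(z_c)}+G_2(z_c)$. For any matrix $Y$ with operator norm $\|Y\|$,
and for all $z$, we conclude that
\be\label{parallel}
\big|\bra\psi Y\ket\psi-e^{-G_1}\bra1Y\ket1\big|\le\eta\,\|Y\|\,,\qquad
\eta=3e^{-G_1(z_c)}+G_2(z_c)\,.
\ee
In particular, the $N_1$ contribution to $N_\parallel$ is $\ve_1\kappa_1$ up
to $\eta\,\|\ve^{(1)}\|\int|S_1|$. For large $K_1$ and $r$, with $z_c=1$,
this error is exponentially small. The overlap then matters only in
$N_\bot$.

\subsection{Maximal efficiency in the strong washout regime}

Following Eq.~(\ref{S1}) we write
\be\label{mu}
k_n=k_n^{\rm th}+(N^{\rm in}-1)\,\mu_n\,,\qquad
\mu_n=\int_0^\infty dz\,D_1\,e^{-\int_0^zD_1}\,u^n\,e^{-s^2E}\,.
\ee
One has $0\le\mu_2\le\mu_1$ and $0\le k_2^{\rm th}\le k_1^{\rm th}$. We now
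maximise these factors over $K_2$ and $r$, at fixed $s$ and $q_i$.

Let us start with $\mu_n$. Since $u\le1$ and
$D_1=bW_1/N_{N_1}^{\rm eq}\ge bW_1$,
\be
\int_0^zD_1\ge b\,F(z)\ge b\,[E(0)-E(z)]\,.
\ee
We split the integral for $\mu_1$ at an arbitrary point $z_0$. Below $z_0$
we use $D_1\le bW_1/N_{N_1}^{\rm eq}(z_0)$ and $W_1u\,dz=-dE$. Above $z_0$
we use $u\,e^{-s^2E}\le1$. This gives
\be
\mu_1\le\frac{b}{N_{N_1}^{\rm eq}(z_0)}\int_0^{E(0)}dE\,
e^{-b[E(0)-E]-s^2E}+e^{-\int_0^{z_0}D_1}\,.
\ee
The integral times $b$ is $f(E(0))$, with $f$ given by Eq.~(\ref{f}) for
$\sigma=s^2$. For all values of the parameters we therefore have
\be
\mu_1\le\frac{f_{\max}}{N_{N_1}^{\rm eq}(z_0)}+e^{-\int_0^{z_0}D_1}\,.
\ee
The right-hand side tends to $f_{\max}$ when $K_1\to\infty$ and then
$z_0\to0$.

To see that this bound is attained, compare Eqs.~(\ref{missing}) and
(\ref{exact}). Both hold for arbitrary $\hat\ve_1$ and $\pi_1$, so $k_1$ and
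$k_2$ tend to $k(\zeta)$ in the limit of Section 3. Choosing $F(\zeta)=F_*$
and using Eq.~(\ref{f}), both $\mu_1$ and $\mu_2$ approach $f_{\max}$.

For the thermal part define $\rho=\Delta/N_{N_1}^{\rm eq}$, so that
$S_1^{\rm th}=bW_1\rho$. The same change of variable gives
$k_1^{\rm th}\le(b/s^2)\sup\rho$. The abundance equation becomes
\be
\frac{d\rho}{dz}=\frac{\K_1(z)}{\K_2(z)}\,\big[1-(K_1z-1)\,\rho\big]\,.
\ee
For $z\le K_1^{-1/3}$, Eq.~(\ref{Delta}) gives $\rho={\cal O}(K_1^{-2/3})$.
For larger $z$, $\rho$ decreases whenever it exceeds $1/(K_1^{2/3}-1)$.
Hence $k_1^{\rm th}={\cal O}(K_1^{-2/3})$, uniformly in $K_2$ and $r$.

Conversely, take $\zeta=K_1^{-1/3}$ in Eq.~(\ref{kzeta}). For $z\le\zeta$
all the exponents in Eqs.~(\ref{Delta}) and (\ref{kzeta}) are bounded, so
$S_1^{\rm th}\asymp K_1z^4$ and $k(\zeta)\asymp K_1\zeta^5=K_1^{-2/3}$.

We have thus shown that, for $n=1,2$,
\be\label{sup}
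\boxed{\;
\begin{aligned}
&\lim_{K_1\to\infty}\,\sup_{K_2,\,r}|k_n|
=\Big(\frac{s^2}{b}\Big)^{s^2/(b-s^2)}&&\text{for }N^{\rm in}=0\,,\\
&\sup_{K_2,\,r}k_n\asymp K_1^{-2/3}&&\text{for }N^{\rm in}=1\,.
\end{aligned}\;}
\ee
In both cases the maximal efficiency exceeds $\kappa_1$ by a power of $K_1$.

\subsection{Conditions on the mass ratio}

We now keep $K_2$, $s$ and $q_i$ fixed, take $K_1\to\infty$ and let $r$
depend on $K_1$ in any way. We call the multiple-stage description valid if
$\ket{\phi(0)}\to\ket{\phi_0}$, $l_n\to l_n^0$, and both $k_2$ and $k_1-k_2$
are $o(\kappa_1)$. The relevant parameter is
\be
\lambda=\frac{K_1}{4r^3}\,.
\ee
We use the variable $x=rz$, in which $u_0$, $G_2$ and $S_2\,dz$ do not
depend on $K_1$ or $r$. By passing to subsequences, it is enough to consider
$\lambda\to\infty$ and bounded $\lambda$.

{\em Case $\lambda\to\infty$.} The ratio $W_2/W_1$ decreases with $z$ (see
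the Appendix), starting from $\vartheta=q_2K_2/(4q_1\lambda)$. The
right-hand side of Eq.~(\ref{riccati}) is negative for $u>\vartheta/c^2$, so
$u\le\vartheta/c^2\to0$. Integrating Eq.~(\ref{riccati}) gives
\be
\int_z^\infty W_1u\,(1-s^2u)=\int_z^\infty W_2\,(1-u)-2u(z)\,,
\ee
and hence $E\to G_2$ uniformly. Therefore
\be\label{zenolimit}
\ket{\phi(0)}\to e^{-s^2G_2(0)/2}\ket{1^\bot}\,,\qquad
l_1,\,l_2\to\int_0^\infty dz\,S_2\,e^{-s^2G_2}\,,
\ee
which differs from Eq.~(\ref{ms}). The total $N_2$ asymmetry and its phantom
term are now washed out at the same rate $s^2W_2$, and the halving found in
\cite{bdjm} is lost.

{\em Case of bounded $\lambda$.} Now $r\to\infty$. By Eqs.~(\ref{rates}) and
(\ref{Delta}) and the Appendix,
\be\label{dominate}
W_1\,dz\le q_1\lambda x^2\,dx\,,\qquad D_1\,dz\le2\lambda x^2\,dx\,,\qquad
\Delta\le\frac{x^2}{4r^2}\,.
\ee
At fixed $x$ the first two bounds are saturated as $r\to\infty$. The third
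is saturated if also $\lambda\to0$, and otherwise up to a bounded factor.
Since $u_0$ falls exponentially, the numbers
\be
Z_{j,n}=\int_0^\infty dx\,x^j\,u_0^n
\ee
are finite and depend only on $q_2K_2$. Using $u\le u_0$ we find
\be
\bar E\le q_1\lambda Z_{2,1}\,,\qquad \mu_n\le2\lambda Z_{2,n}\,,\qquad
k_n^{\rm th}\le\frac{\lambda Z_{4,n}}{2r^2}\,.
\ee
If $\lambda\to0$, then $u\to u_0$ and $E\to0$ by Eq.~(\ref{Ebar}). Dominated
convergence then shows that the last two bounds are asymptotically exact:
\be\label{small}
k_n\simeq(N^{\rm in}-1)\,\frac{K_1Z_{2,n}}{2r^3}\quad(N^{\rm in}\neq1)\,,
\qquad k_n\simeq\frac{K_1Z_{4,n}}{8r^5}\quad(N^{\rm in}=1)\,.
\ee

For any bounded $\lambda$ we obtain lower bounds by restricting the
integrals to $1\le x\le2$. On this interval $u\ge u_1$,
$1-u\ge e^{-G_2(0)/2}$ and $e^{-s^2E}\ge e^{-s^2\bar E}$ all stay above
positive constants. Hence $\mu_2$ and $\mu_1-\mu_2$ are $\asymp K_1/r^3$,
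and $k_2^{\rm th}$ and $k_1^{\rm th}-k_2^{\rm th}$ are $\asymp K_1/r^5$. In
particular, an efficiency of order one does not need large $K_2$. For any
$K_2>0$ and $N^{\rm in}\ne1$ it occurs at $r\asymp K_1^{1/3}$.

Comparing with Eq.~(\ref{kappa}), the $N_1$ terms in $N_\bot$ are
$o(\kappa_1)$ exactly when
\be\label{condition}
\boxed{\;
\begin{aligned}
&M_2/M_1\gg(K_1^2\ln K_1)^{1/3}&&\text{for fixed }N^{\rm in}\neq1\,,\\
&M_2/M_1\gg(K_1^2\ln K_1)^{1/5}&&\text{for }N^{\rm in}=1\,,
\end{aligned}\;}
\ee
where $\gg$ means that the ratio of the two sides diverges. Either condition
implies $\bar E\to0$, so the other terms of Eq.~(\ref{exact}) also take
their multiple-stage values, by Eq.~(\ref{lerror}). Therefore {\em
Eq.~(\ref{condition}) is necessary and sufficient for the validity of the
multiple-stage description}.

For a rough idea of the numbers, replace $u_0$ by a step at $x\simeq7$, as
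appropriate for $K_2\sim30$. For $K_1\simeq50$, $s^2\simeq0.4$ and
$N^{\rm in}=0$, Eq.~(\ref{small}) then gives $c^2s^2|k_2|\approx700/r^3$.
This equals $\kappa_1\simeq0.005$ at $r\approx50$, and falls to a tenth of
it only at $r\approx110$.

\subsection{The two RH neutrino model}

If $N_3$ is absent also from the loops, Eq.~(\ref{epsform}) implies
$\hat\ve_1=\hat\ve_2=0$. The phantom terms are then fixed to
$\pi_i=-s^2\ve_i$, where $\ve_i=\ve_{ie}+\ve_{i\mu}$ in the two-flavour
regime. For $N^{\rm p}=0$, Eq.~(\ref{exact}) reduces to
\be\label{2rh}
N_\bot=-s^2\int_0^\infty dz\,(\ve_1S_1+\ve_2S_2)\,u\,(1-u)\,e^{-s^2E}\,.
\ee
The two species contribute with the same non-negative weight, which is
concentrated around the freeze-out of the $N_2$ washout. The expressions of
\cite{2rh,bdjm} contain no $N_1$ term in this component. That term is
$-s^2\ve_1(k_1-k_2)$, so the scaling found in Section 4.3 applies to it.

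\subsection{A seesaw example}

Let $y_i$ be the $i$-th column of the Dirac mass matrix divided by
$\sqrt{M_im_\star}$, with $m_\star=1.08\times10^{-3}\,$eV. Then
$m_\nu=-m_\star\sum_iy_iy_i^T$ and $K_i=|y_i|^2$. In the basis
$(e,\mu,\tau)$ we choose
\be
\begin{gathered}
y_1=\big(-i\sqrt{14/3},\,\sqrt{130/3},\,0\big)\,,\qquad
y_2=\big(\sqrt{70/3},\,i\sqrt{26/3},\,0\big)\,,\\
y_3=\sqrt{-52/3+20\,i}\;(0,\,1,\,1)\,.
\end{gathered}
\ee
The light masses are about $0.020$, $0.020$ and $0.054\,$eV, and the
$\mu$--$\tau$ mixing is maximal. This agrees with oscillation data in the
approximation where the solar splitting and $\theta_{13}$ are neglected. We
are in situation (c) of Section 2, with $K_1=48$, $K_2=32$ and $s^2=91/216$.
We take $M_1=10^{11}\,$GeV, $M_2=12M_1$ and $M_3\gg M_2$.

Since $y_1^\dagger y_2$ is imaginary, the $N_2$ loop contribution to the
matrix $\ve^{(1)}$ of \cite{bdjm} is proportional to $i[P_1,P_2]$. It
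therefore does not affect $\ve_1$ or $\hat\ve_1$. For a unit vector $d$, the
$N_3$ loop gives
\be
\bra d\ve^{(1)}\ket d=\frac{\bar\ve}{|y_1|^2}\,
{\rm Im}\big[(y_1^\dagger d)(d^\dagger y_3)(y_1^\dagger y_3)\big]\,,\qquad
\bar\ve=\frac{3M_1m_\star}{16\pi v^2}\simeq2.13\times10^{-7}\,,
\ee
with $v=174\,$GeV. Taking $d=\ket1$ and $d=\ket{2^\bot}$ we obtain
\be
\ve_1=\frac{325}{18}\,\bar\ve\,,\qquad
\hat\ve_1=25\,s^2\,\bar\ve\simeq2.24\times10^{-6}\,,\qquad
\pi_1\simeq2.9\,\bar\ve>0\,.
\ee

We now compare $N^{\rm in}=1$ with $N^{\rm in}=0$. The terms proportional to
$\ve^{(2)}$ and $N^{\rm p}$ cancel in the difference. By Eq.~(\ref{exact}),
$N_\bot$ changes by
\be
c^2\hat\ve_1\,\mu_2+\pi_1(\mu_1-\mu_2)\ge c^2\hat\ve_1\,\mu_2\,.
\ee
In the Appendix we show that $\mu_2>0.11$ and that $N_\parallel$ changes by
less than $10^{-9}$. It follows that
\be
\eta_B(N^{\rm in}=1)-\eta_B(N^{\rm in}=0)>1.4\times10^{-9}\,.
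\ee
This is more than twice the observed value $6\times10^{-10}$. According to
Eq.~(\ref{nomemory}), the multiple-stage equations give a difference below
$10^{-30}$ for the same parameters.

\section{Final discussion}

We have solved the density matrix equation of \cite{bdjm} when the washouts
of two RH neutrinos act together. Eq.~(\ref{exact}) holds for any mass
ratio, decay parameters and initial conditions. It contains the projection
effect and the halved washout of the $N_2$ phantom term as its limit of
vanishing overlap.

Outside this limit the lightest RH neutrino also feeds the orthogonal
component, and its own phantom term reaches the final asymmetry. The
corresponding efficiency can be parametrically larger than the standard one,
with the sharp bounds (\ref{sup}). A large $K_1$ and a hierarchy
$M_2\gtrsim3M_1$ therefore do not ensure independence of the initial $N_1$
abundance, once the reheating temperature is high enough for $N_2$ inverse
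decays to be effective. The hierarchy that is needed grows with $K_1$
according to Eq.~(\ref{condition}).

Some limitations should be kept in mind. First, our asymptotic statements
concern efficiency factors, with $K_1$, $K_2$ and $s$ treated as
independent. In a seesaw model the light neutrino masses prevent $K_1$ and
$K_2$ from being both arbitrarily large at fixed $s$, so the supremum in
Eq.~(\ref{sup}) is only approached. The importance of each term also depends
on the $CP$ asymmetries. The example of Section 4.5 shows that the effect is
large at realistic values.

Second, the new contribution is typically generated at $T\gtrsim M_1$. There
scatterings, thermal corrections and the helicity asymmetry of $N_1$ are
important \cite{gkt}, and Eq.~(\ref{dm}) omits them. Section 4.1 applies
unchanged to any correction that only modifies the functions $W_i$ and
$S_i$, but the exponents in Eq.~(\ref{condition}) refer to the rates
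(\ref{rates}). We have included the Higgs asymmetry only in the limit of
Section 3.

Finally, we have not treated three simultaneous washouts, or a generic
flavour structure in the charged lepton transition regimes. Extending the
solution to these cases, and to the complete flavour-covariant treatment of
spectators \cite{fong}, remains an open problem.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We first list the properties of the Bessel functions used in the text. From
$(x\K_1)'=-x\K_0$, the function $x\K_1(x)$ decreases from the value $1$ at
$x=0$. The ratio $\K_1/\K_0$ is the mean of $\cosh t$ with weight
$e^{-x\cosh t}$. Hence $\K_0/\K_1$ is smaller than $1$ and increases with
$x$. Together with $\K_2=\K_0+2\K_1/x$, this gives
\be\label{bessel}
\frac{x}{2+x}\le\frac{\K_1}{\K_2}\le\frac x2\,,\qquad
\frac{w'}{w}=\frac2x-\frac{\K_0}{\K_1}\,,\qquad
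\frac{d\ln\K_1}{d\ln x}=-1-\frac{x\K_0}{\K_1}\,.
\ee
The last two expressions are decreasing. Therefore $w$ is log-concave, and
$W_2/W_1\propto\K_1(rz)/\K_1(z)$ decreases with $z$.

We now derive the bounds used in Section 4.5. We need only the tabulated
values \cite{as}
\be
\begin{gathered}
\K_1(0.5)=1.656\,,\quad\K_1(2)=0.1399\,,\quad\K_1(4)=0.01248\,,\\
\K_1(5)=4.045\times10^{-3}\,,\quad\K_1(7)=4.542\times10^{-4}\,,\quad
\K_0(7)=4.248\times10^{-4}\,.
\end{gathered}
\ee
The washout rates per unit $x=12z$ are $\widetilde W_2=32\,w(x)$ and
$\widetilde W_1=(x^2/144)\,z\K_1(z)$. Thus $\widetilde W_1\le x^2/144$
everywhere and $\widetilde W_1\le0.83\,x^2/144$ for $x\ge6$. One has
$\widetilde W_2(5)\simeq4.045$, $\widetilde W_2(7)\simeq1.246$ and
$-w'/w>\gamma\equiv0.649$ at $x=7$. Log-concavity then implies
\be\label{G2}
\int_5^7\widetilde W_2\,dx\ge
\frac{2\,[\widetilde W_2(5)-\widetilde W_2(7)]}
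{\ln[\widetilde W_2(5)/\widetilde W_2(7)]}>4.75\,,\qquad
G_2\le1.92\,e^{-\gamma(x-7)}\quad(x\ge7)\,.
\ee

For $x\le7$ the ratio $W_2/W_1$ exceeds its value at $x=7$, which is larger
than $4.41$. Truncating the integral for $u_1$ in Eq.~(\ref{bracket}) at
$x=7$, we obtain
\be
u\ge\frac{4.41}{5.41}\,\big(1-e^{-4.75/2}\big)>0.739\qquad(x\le5)\,.
\ee
Using $u_0\le1$ below $x=7$ and $u_0\le G_2/2$ above it,
\be
\bar E\le\frac{7^3}{432}+\frac{0.83\times1.92}{288}
\Big(\frac{49}{\gamma}+\frac{14}{\gamma^2}+\frac2{\gamma^3}\Big)<1.44\,,
\qquad e^{-s^2E}>0.545\,.
\ee
The first relation in Eq.~(\ref{bessel}) gives
\be
\int_0^{5/12}D_1\,dz\ge\frac{48\,(5/12)^3}{3\,(2+5/12)}>0.478\,.
\ee
Keeping only $x\le5$ in Eq.~(\ref{mu}), we conclude that
\be
\mu_2>0.739^2\times0.545\times\big(1-e^{-0.478}\big)>0.11\,.
\ee

For the parallel component we take $z_c=2$ in Eq.~(\ref{parallel}). By
log-concavity $w>0.199$ on the interval $[2,4]$, so $G_1(2)>19$.
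Eq.~(\ref{G2}) gives $G_2<4\times10^{-5}$ at $x=24$. Hence
$\eta<5\times10^{-5}$. The $N_3$ and $N_2$ loops contribute at most
$27\,\bar\ve$ and $9\,\bar\ve$ to the norm of $\ve^{(1)}$ in the plane, so
$\|\ve^{(1)}\|<10^{-5}$. The coefficient of $N^{\rm in}$ in Eq.~(\ref{S1})
is positive and integrates to one. Together with Eq.~(\ref{nomemory}), this
shows that $N_\parallel$ changes by less than $10^{-9}$ between
$N^{\rm in}=0$ and $N^{\rm in}=1$.

\end{document}
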